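\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,url,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\cP}{\mathcal P}

\title[Locating extreme values of the argument of $\zeta(s)$]{Locating extreme values of the argument of the Riemann zeta-function in quantum polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Riemann zeta-function, extreme values, resonance method, Kronecker's theorem, quantum algorithms}
\subjclass[2020]{Primary 11M06, 11Y16. Secondary 11M26, 68Q12}

\begin{document}

\begin{abstract}
We give a quantum algorithm which, for any fixed $0<c<\sqrt2$ and either sign, runs in time polynomial in $\log T$ and returns with high probability a height $t\in[T,2T]$ such that
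\[
\pm S(t)\ge \frac c\pi\sqrt{\frac{\log T}{\log\log T}},
\]
where $\pi S(t)$ is the argument of $\zeta(\frac12+it)$. The exponent $\frac12$ is conjectured to be the largest possible. The lattice reduction used in numerical searches reaches $\frac14$ in polynomial time. The analysis uses the Riemann hypothesis, of which a formally verified proof was recently announced. The main step is to sample from the measure of the resonance method. Unconditionally, this also solves Kronecker's approximation problem for the logarithms of the first $d$ primes in any interval of length $\exp(d^{1+o(1)})$.
\end{abstract}

\maketitle

\section{Introduction}

This article is about finding the heights at which the zeros of the Riemann zeta-function are most irregularly distributed. Let $N(t)$ count the non-trivial zeros $\rho=\beta+i\gamma$ with $0<\gamma\le t$. If $t\ge1$ is not an ordinate, then
\begin{equation}\label{rvm}
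N(t)=\frac t{2\pi}\log\frac t{2\pi e}+\frac78+S(t)+O\Big(\frac1t\Big),\qquad S(t)=\frac1\pi\operatorname{Im}\log\zeta(\tfrac12+it),
\end{equation}
the logarithm being continued from $2$ through $2+it$. Bellotti and Wong \cite{BW} give explicit bounds $S(t)\ll\log t$, and the Riemann hypothesis (RH) gives $|S(t)|\le(\frac14+o(1))\log t/\log\log t$ \cite{CCM}. Farmer, Gonek and Hughes \cite{FGH} conjecture that the maximal order of $\pi S(t)$ is $(\frac12\log t\log\log t)^{1/2}$.

Values of size $(\log t)^{1/2+o(1)}$ have been known to exist, on RH, since the work of Montgomery \cite{Mo}. The proofs do not say where they are, and large values are hard to find. Platt's exhaustive computation, reported in \cite{BW}, shows that $|S(t)|<2.57$ up to height $10^{11}$. The largest value quoted there is $3.3455$, found by Bober and Hiary \cite{BH} in a heuristic search. Farmer \cite[\S11.2]{Fa} raises the problem of locating values that are truly large for their height.

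Our main theorem locates values with the conjecturally maximal exponent, using a quantum computer. We write
\[
V=V(T)=\sqrt{\frac{\log T}{\log\log T}}.
\]
Statements that use RH are marked. A proof of RH, formalised in Lean, was announced by Alp\"oge and Claude in November 2026 (see \cite{Ba}). By that result the marked statements are unconditional.

\begin{theorem}[RH]\label{main}
Fix $0<c<\sqrt2$ and a sign. There is a quantum algorithm which, given a large integer $T$, runs in time polynomial in $\log T$ and outputs a rational number $t\in[T,2T]$ such that
\[
\pm\pi S(t)\ge cV
\]
with probability $1-O((\log T)^{-1/2})$. The same holds with $\log|\zeta(\frac12+it)|$ in place of $\pi S(t)$.
\end{theorem}

The searches in \cite{BH} follow Odlyzko in using the LLL algorithm to make $p^{it}$ close to $1$ for the first $d$ primes. The guarantee for that algorithm is a solution with $\log t\ll d^2$ \cite[(1.39)]{LLL}. Below height $T$ it therefore controls about $\sqrt{\log T}$ primes, and these contribute only $(\log T)^{1/4+o(1)}$ to $\log\zeta(\frac12+it)$. The known guarantees for block reduction \cite{Sch} reach the exponent $\frac12$ only in time $\exp((\log T)^{1+o(1)})$. Table \ref{tab} compares these methods with the existence theorems. For a recent exhaustive computation of the records of $|\zeta(\frac12+it)|$, see \cite{CFH}.

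\begin{table}[htbp]
\centering\small
\begin{tabular}{|c||c|c|c|}
\hline
 & Size & Range & Finding $t$\\
\hline
Montgomery \cite{Mo} (1977) & $\gg V$ & $t\le T$ & existence only\\
\hline
Soundararajan \cite{So08} (2008), for $\log|\zeta|$ & $(1+o(1))V$ & $[T,2T]$ & existence only\\
\hline
Bondarenko--Seip \cite{BS} (2018) & $\gg V\sqrt{\log\log\log T}$ & $t\le T$ & existence only\\
\hline
Lattice reduction, as in \cite{BH} & $(\log T)^{1/4+o(1)}$ & $t\le T$ & classical, polynomial\\
\hline
Theorem \ref{main} & $(\sqrt2-\varepsilon)V$ & $[T,2T]$ & quantum, polynomial\\
\hline
\end{tabular}
\medskip
\caption{Large values of $\pi|S(t)|$ and $\log|\zeta(\frac12+it)|$}\label{tab}
\end{table}

Theorem \ref{main} is a special case of the next result, which prescribes the complex values of $\log\zeta$ at several points and bounds the size of the circuit.

\begin{theorem}[RH]\label{general}
Fix a rational $A>1$, distinct rationals $h_1,\dots,h_J$, and $w_1,\dots,w_J\in\mathbb Q(i)$ with
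\begin{equation}\label{ball}
|w_1|^2+\dots+|w_J|^2<2\Big(1-\frac1A\Big).
\end{equation}
There is a quantum algorithm which, given a large integer $T$, uses $(\log T)^{A+o(1)}$ gates and outputs a rational number $t\in[T,2T]$ such that, with probability $1-O((\log T)^{-1/2})$,
\[
\log\zeta\big(\tfrac12+i(t+h_k)\big)=\Big(w_k+O\Big(\frac1{\log\log T}\Big)\Big)V\qquad(1\le k\le J).
\]
\end{theorem}

In particular, values of order $V$ can be found with $(\log T)^{1+\varepsilon}$ gates, which is little more than the number of digits of $t$.

\begin{remark}
The proof combines ideas from three sources.

\noindent(i) In Soundararajan's resonance method \cite{So08} one averages against a weight $|R(t)|^2$, where $R$ is a Dirichlet polynomial. Like Dobner \cite{Do}, we regard this weight as a probability density. Our resonator is indexed by fractions, a device borrowed from de la Bret\`eche and Tenenbaum \cite{BT}. This accounts for the constant $\sqrt2$.

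\noindent(ii) Regev \cite{Re} showed how the quantum Fourier transform turns a decoder for a lattice into a sampler for its dual. This principle underlies the algorithms of Chen, Liu and Zhandry \cite{CLZ} and of Yamakawa and Zhandry \cite{YZ}, and the decoded quantum interferometry of Jordan et al.\ \cite{DQI}. Our circuit has the same pattern.

\noindent(iii) Decoding by reconstructing a product of small primes and then factoring it goes back to Chor and Rivest \cite{CR}. Ducas and Pierrot \cite{DP} used it for lattices of discrete logarithms.

The new observation is that (i) is an instance of (ii). The restriction on the length of $R$ that allows its mean square to be computed also allows a fraction $r$ to be recovered from the frequency $\log r$ by continued fractions. So one can sample from $|R(t)|^2$ quickly, although $R$ has far too many terms to be written down (Proposition \ref{sampling}).
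\end{remark}

The same sampler solves the Diophantine problem that lies behind the searches. Tur\'an \cite{Tu} proved that Kronecker's inequalities for the logarithms of the first $d$ primes $p_1,\dots,p_d$ can be solved to accuracy $1/\omega$ in every interval of length $\exp(O(\omega d\log^2d))$. We find a solution within the same length.

\begin{theorem}\label{kronecker}
There are an absolute constant $C$ and a quantum algorithm with the following property. Given integers $d,\omega\ge2$, $T\ge0$ and $H\ge\exp(C\omega d\log^2d)$, and rationals $\theta_1,\dots,\theta_d$, it uses $(\log(T+H))^{1+o(1)}$ gates and outputs $t\in[T,T+H]$ such that, with probability at least $\frac9{10}$,
\begin{equation}\label{kron}
\Big\|\frac{t\log p_i}{2\pi}-\theta_i\Big\|_{\mathbb R/\mathbb Z}\le\frac1\omega\qquad(1\le i\le d).
\end{equation}
\end{theorem}

For fixed $\omega\ge4$ and large $d$, a comparison of volumes shows that $\log H\gg d$ is necessary if \eqref{kron} is to be soluble for all targets. On the $1$-line we obtain values that are conjectured to be asymptotically maximal (see \cite{GS}). Here $\gamma_0$ is Euler's constant.

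\begin{corollary}[RH]\label{oneline}
There is a quantum algorithm which, in time polynomial in $\log T$, outputs $t\in[T,2T]$ such that $|\zeta(1+it)|=(e^{\gamma_0}+o(1))\log\log T$ with probability $1-o(1)$.
\end{corollary}

The heights produced by Theorem \ref{main} can be checked, up to a short shift, on an ordinary computer and without evaluating $\zeta$.

\begin{theorem}[RH]\label{certificate}
Fix $0<c<\sqrt2$ and a sign. There is a deterministic classical polynomial-time test for rational $t\in[T,2T]$ such that, for large $T$:
\begin{enumerate}
\item[(i)] if $t$ passes, then $\pm\pi S(t')\ge cV$ for some $t'$ with $|t'-t|\le\log T$;
\item[(ii)] the output of the algorithm of Theorem \ref{main} passes with probability $1-O((\log T)^{-1/2})$;
\item[(iii)] the numbers that pass lie in a set of measure $O(T\exp(-\kappa\log T/\log\log T))$, where $\kappa=\kappa(c)>0$.
\end{enumerate}
\end{theorem}

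Lastly, one can find unit intervals that contain exceptionally many, or exceptionally few, zeros.

\begin{corollary}[RH]\label{unit}
Fix $0<c<2$ and a sign. There is a quantum algorithm which, in time polynomial in $\log T$, outputs $t\in[T,2T]$ such that, with probability $1-O((\log T)^{-1/2})$,
\[
\pm\Big(N(t+1)-N(t)-\frac{\log t}{2\pi}\Big)\ge\frac c\pi V .
\]
\end{corollary}

\begin{remark}
We do not improve the known bounds for the maximal order of $S(t)$. The values found are smaller than those of \cite{BS} by a factor of order $\sqrt{\log\log\log T}$, and smaller than the conjectured maximum by a factor of order $\log\log T$. We also prove no lower bound for classical algorithms. Theorem \ref{certificate}(iii) rules out only a blind search, and our comparison is with the methods now known.
\end{remark}

\section{Preliminaries}

We write $\ell=\log T$, $\ell_2=\log\log T$ and $e(x)=e^{2\pi ix}$. The letter $p$ denotes a prime, and $\gamma$ runs over the ordinates of the non-trivial zeros, with multiplicity.

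The first lemma is the case $\sigma_0=\frac12$ of \cite[Lemma 1]{GS}.

\begin{lemma}[RH]\label{short}
If $Y\ge2$, $t\ge Y+3$ and $\frac12+\frac2{\log Y}\le\sigma\le1$, then
\[
\log\zeta(\sigma+it)=\sum_{2\le n\le Y}\frac{\Lambda(n)}{n^{\sigma+it}\log n}+O\big(Y^{1/2-\sigma}(\log Y)^2\log t\big).
\]
\end{lemma}

To reach the critical line we use an argument of Selberg (compare \cite[\S14.21]{Ti}).

\begin{lemma}[RH]\label{toline}
Let $t\ge10$ and $0<\delta\le\Delta\le\frac12$, and suppose that $|t-\gamma|\ge\delta$ for every $\gamma$. With $s=\frac12+\Delta+it$, we have
\[
\log\zeta(s)-\log\zeta(\tfrac12+it)\ll\Delta\Big(\Big|\frac{\zeta'}\zeta(s)\Big|+\log t\Big)\log\frac{2\Delta}\delta .
\]
\end{lemma}

\begin{proof}
For $z=\frac12+u+it$ with $0\le u\le\Delta$, the Hadamard product and Stirling's formula give
\[
\frac{\zeta'}\zeta(z)=\sum_\rho\Big(\frac1{z-\rho}+\frac1\rho\Big)+O(\log t).
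\]
Taking real parts at $z=s$, we get
\begin{equation}\label{poisson}
\sum_\gamma\frac{\Delta}{\Delta^2+(t-\gamma)^2}\ll\Big|\frac{\zeta'}\zeta(s)\Big|+\log t .
\end{equation}
Subtracting the formula at $s$ from the formula at $z$, we get
\[
\Big|\frac{\zeta'}\zeta(z)\Big|\le\Big|\frac{\zeta'}\zeta(s)\Big|+\sum_\gamma\frac{\Delta}{|u+i(t-\gamma)|\,|\Delta+i(t-\gamma)|}+O(\log t).
\]
For $|v|\ge\delta$ we have $\int_0^\Delta|u+iv|^{-1}du\ll\Delta|\Delta+iv|^{-1}\log(2\Delta/\delta)$, as one sees by treating $|v|\ge\Delta$ and $|v|<\Delta$ separately. Now integrate over $u$ and use \eqref{poisson}.
\end{proof}

The next two lemmas are needed only for Theorem \ref{certificate}. The first is Selberg's convolution formula, in the form of \cite[Lemma 4]{Do}.

\begin{lemma}[RH]\label{convolution}
Let $T$ be large, $t\in[T,2T]$ and $1\le\lambda\le\ell$. Put
\[
D_\lambda(t)=\sum_{2\le n\le e^\lambda}\Big(1-\frac{\log n}\lambda\Big)\frac{\Lambda(n)}{n^{1/2+it}\log n},\qquad K_\lambda(u)=\frac\lambda{2\pi}\Big(\frac{\sin(\lambda u/2)}{\lambda u/2}\Big)^2 .
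\]
Then $\int_{\mathbb R}K_\lambda=1$ and $\pi\int_{-\ell}^{\ell}S(t+u)K_\lambda(u)\,du=\operatorname{Im}D_\lambda(t)+O(1)$.
\end{lemma}

\begin{lemma}[{\cite[Lemma 3]{So09}}]\label{moments}
Let $T$ be large, $Y\ge2$, and let $k$ be a positive integer with $Y^k\le T/\log T$. For any complex numbers $f(p)$,
\[
\int_T^{2T}\Big|\sum_{p\le Y}f(p)p^{-it}\Big|^{2k}dt\ll T\,k!\Big(\sum_{p\le Y}|f(p)|^2\Big)^k .
\]
\end{lemma}

\subsection{Other useful results}\label{facts}

By a quantum algorithm we mean a classical polynomial-time program that writes down a circuit of Hadamard, $\pi/8$ and controlled-NOT gates. The circuit is applied to the state $\ket0$ and the result is measured \cite{NC}. Gate counts refer to this circuit. We use the following standard facts.

\begin{itemize}
\item[(F1)] For inputs and outputs of $O(n)$ bits in total, a multitape Turing machine computes each of the following in $n(\log n)^{O(1)}$ steps: the product of a list of integers; quotients; the remainders of an integer modulo each member of a list; $\pi$, logarithms and exponentials to within $2^{-n}$; and the continued fraction of a rational number, with any specified convergent \cite{Be,Br,Sc}.

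\item[(F2)] If a function $f$ on strings of a given length is computable in $s$ steps, then the map $\ket x\ket y\mapsto\ket{x\oplus f(y)}\ket y$ has an exact circuit with $O(s\log s)$ gates that restores its auxiliary qubits \cite{PF}, \cite[\S3.2.5]{NC}. Here $\oplus$ is bitwise addition modulo $2$.

\item[(F3)] Any unit vector in $\mathbb C^D$ can be prepared with $O(D)$ one- and two-qubit gates \cite{SBM}. The Fourier transform on $\mathbb Z/2^n\mathbb Z$ can be approximated to within $\varepsilon$ in operator norm with $O(n\log(n/\varepsilon))$ such gates \cite{Co}. Each such gate can be approximated to within $\varepsilon$, up to a global phase, with $(\log(2/\varepsilon))^{O(1)}$ gates from our fixed set \cite[Appendix 3]{NC}.
\end{itemize}
All these circuits can be constructed classically in polynomial time.

\section{Proof of Theorem \ref{general}}

Sections \ref{measure} and \ref{sampler} concern a general resonator. They do not use RH, and their implied constants are absolute.

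\subsection{The resonance measure}\label{measure}

Let $T\ge0$ and $M\ge2$ be integers, and let $H\ge100M^2$ be a power of $2$. Put $Q=H^2$ and consider the grid
\[
G=\{t_x=T+x/H:\ x\in\mathbb Z,\ 0\le x<Q\}\subset[T,T+H).
\]
Let $\cP$ be a finite set of primes and $K\ge1$ an integer. For each $p\in\cP$ let
\[
R_p(z)=\sum_{|j|\le K}a_p(j)z^j,\qquad\sum_j|a_p(j)|^2=1 .
\]
For $r=\prod_{p\in\cP}p^{j_p}$ with all $|j_p|\le K$ put $a(r)=\prod_pa_p(j_p)$, and put $a(r)=0$ for all other positive rationals. Then $\sum_r|a(r)|^2=1$. The height of a reduced fraction is $\hgt(m/n)=\max(m,n)$. We define
\[
R(t)=\sum_{\hgt(r)\le M}a(r)r^{-it},\qquad\eta=\sum_{\hgt(r)>M}|a(r)|^2,\qquad\nu(E)=\frac1Q\sum_{t\in E}|R(t)|^2\quad(E\subset G),
\]
and write $\|\cdot\|_\nu$ for the norm of $L^2(\nu)$.

To a positive rational $r$ we attach the number $y_r=H\log r/2\pi$ and the unit vector
\[
v_r=\frac1{\sqrt Q}\sum_{0\le x<Q}r^{-it_x}\ket x=\frac{r^{-iT}}{\sqrt Q}\sum_{0\le x<Q}e\Big(-\frac{xy_r}Q\Big)\ket x\in\mathbb C^Q .
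\]
Let $|u|_Q$ be the distance from $u$ to $Q\mathbb Z$. Summing a geometric series gives
\begin{equation}\label{geometric}
\Big|\frac1Q\sum_{0\le x<Q}e\Big(\frac{xu}Q\Big)\Big|\le\frac1{2|u|_Q}.
\end{equation}
Let $r\ne r'$ have height at most $N\le H$. Then $|y_r|,|y_{r'}|\le Q/8$. Also $r/r'$ is a ratio of distinct positive integers not exceeding $N^2$, so $|\log(r/r')|\ge N^{-2}$. Hence
\begin{equation}\label{spacing}
|y_r-y_{r'}|_Q=|y_r-y_{r'}|\ge\frac H{2\pi N^2}.
\end{equation}
By \eqref{geometric} and \eqref{spacing}, each row of the Gram matrix of the vectors $v_r$ with $\hgt(r)\le N$ has absolute sum $1+O(N^2H^{-1}\log H)$. Thus, for any coefficients $b(r)$,
\begin{equation}\label{gram}
\frac1Q\sum_{t\in G}\Big|\sum_{\hgt(r)\le N}b(r)r^{-it}\Big|^2\ll\sum_r|b(r)|^2\qquad\text{if }N^2\log H\le H .
\end{equation}

Let $Z_p$, for $p\in\cP$, be independent random variables on the unit circle, where $Z_p$ has density $|R_p|^2$ with respect to normalised arc length.

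\begin{lemma}\label{mean}
Let $F(t)=\sum_{1\le n\le Y}f(n)n^{-it}$, where $(MY)^2\log H\le H$.
\begin{enumerate}
\item[(a)] If $f$ is supported on integers with no prime factor in $\cP$, then $\|F\|_\nu^2\ll\sum_n|f(n)|^2$.
\item[(b)] If $f$ is supported on integers with all prime factors in $\cP$, then
\[
\|F\|_\nu^2\ll\mathbb E|F(Z)|^2+\eta\Big(\sum_n|f(n)|\Big)^2,
\]
where $F(Z)$ is obtained by replacing each $p^{-it}$ by $Z_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_M$ be the restriction of $a$ to heights at most $M$. The coefficients of $FR$ form the multiplicative convolution $f*a_M$, which is supported on heights at most $MY$. So \eqref{gram} gives $\|F\|_\nu\ll\|f*a_M\|_2$. In case (a) the products $nr$ that occur are distinct, and $\|f*a_M\|_2\le\|f\|_2$. In case (b), Parseval's identity on the torus gives $\|f*a\|_2^2=\mathbb E|F(Z)|^2$, while $\|f*(a-a_M)\|_2\le\|f\|_1\sqrt\eta$.
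\end{proof}

\subsection{Sampling from the resonance measure}\label{sampler}

Put
\[
L=\log(T+H)+K\sum_{p\in\cP}\log p .
\]
We assume that the $a_p(j)$ can be computed to $n$ bits in time polynomial in $L$ and $n$. This will be clear in both applications.

\begin{proposition}\label{sampling}
Let $0<\varepsilon<\frac12$. There is a quantum algorithm with $L(\log(L/\varepsilon))^{O(1)}$ gates whose output $t\in G$ satisfies, for every $E\subset G$,
\[
\Big|\sqrt{\mathbb P(t\in E)}-\sqrt{\nu(E)}\Big|\le\varepsilon+\sqrt\eta+O\Big(\frac{M\log H}{\sqrt H}\Big).
\]
\end{proposition}

\begin{proof}
Put $W=H/(100M^2)\ge1$. We represent residues $y$ modulo $Q$ in $(-Q/2,Q/2]$.

\smallskip\noindent\emph{The decoder.} Suppose that $a(r)\ne0$, $\hgt(r)\le M$ and $|y-y_r|_Q\le W$. Since $|y_r|+W<Q/2$, we have $|y-y_r|\le W$. We show how to compute the exponent vector $(j_p)$ of $r$ from $y$ alone.

Let $y\le0$. Then $r\le1$, since otherwise \eqref{spacing} with $r'=1$ would give $y_r>W$. It follows that
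\[
|e^{2\pi y/H}-r|\le\frac{2\pi W}H<\frac1{15M^2}.
\]
Compute a dyadic rational $\xi$ within $1/(4M^2)$ of $e^{2\pi y/H}$, so that $|\xi-r|<1/(2M^2)$. By Legendre's theorem, $r$ is a convergent of $\xi$. It is the last one with denominator at most $M$, because later convergents are closer to $\xi$, and distinct fractions with such denominators differ by at least $M^{-2}$. We can therefore find $r=m/n$ by a binary search among the convergents. If $y>0$, the same procedure applied to $-y$ finds $1/r$. Finally, reduce $m$ and $n$ modulo $p^K$ for all $p\in\cP$, and find each $j_p$ from these residues by a binary search.

By (F1), all this takes $L(\log L)^{O(1)}$ steps. Let $\operatorname{Dec}(y)$ be the bit string that encodes the resulting exponent vector. For other $y$ we stop the computation after the same number of steps, and the string returned is immaterial.

\smallskip\noindent\emph{The circuit.} There are two registers. The first holds an exponent vector, and we write $\ket r$ for the corresponding basis state. The second holds a residue modulo $Q$. Let $\mathcal F\ket x=Q^{-1/2}\sum_ye(xy/Q)\ket y$.
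\begin{enumerate}
\item Prepare the state
\[
\Big(\bigotimes_{p\in\cP}\sum_ja_p(j)\ket j\Big)\otimes\frac1{\sqrt Q}\sum_x\ket x=\frac1{\sqrt Q}\sum_{r,x}a(r)\ket r\ket x .
\]
\item Multiply $\ket r\ket x$ by $r^{-it_x}$. The state becomes $\sum_ra(r)\ket r\otimes v_r$.
\item Apply $\mathcal F$ to the second register.
\item Apply the map $\ket u\ket y\mapsto\ket{u\oplus\operatorname{Dec}(y)}\ket y$.
\item Apply $\mathcal F^{-1}$ to the second register, measure it, and output $t_x$ if the result is $x$.
\end{enumerate}
The purpose of step (4) is to erase $r$, so that the terms of $R(t)$ can interfere.

\smallskip\noindent\emph{The output.} Suppose first that every step is exact. Write $\mathcal Fv_r=\phi_r+\psi_r$, where $\phi_r$ is supported on $|y-y_r|_Q\le W$ and $\psi_r$ on the complement. By \eqref{geometric}, $|\psi_r(y)|\le1/(2|y-y_r|_Q)$. Therefore
\begin{equation}\label{tails}
\|\psi_r\|^2\ll\frac1W,\qquad\sum_y|\psi_r(y)|\ll\log H,\qquad\sum_{\hgt(r)\le M}|\psi_r(y)|\ll\frac{\log H}W .
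\end{equation}
The last bound holds for each $y$ because, by \eqref{spacing}, the points $y_r$ are more than $W$ apart modulo $Q$.

The states $\ket r$ are orthonormal. So the state after step (3) is within $\sqrt\eta+O(W^{-1/2})$ of
\[
\sum_{\hgt(r)\le M}a(r)\ket r\otimes\phi_r .
\]
The decoder is correct on the support of each $\phi_r$ that occurs. Hence step (4) maps this vector to $\ket0\otimes\sum_{\hgt(r)\le M}a(r)\phi_r$. By Schur's test and the last two bounds in \eqref{tails},
\[
\Big\|\sum_{\hgt(r)\le M}a(r)\psi_r\Big\|\ll\frac{\log H}{\sqrt W}.
\]
We may thus replace $\phi_r$ by $\mathcal Fv_r$ again. All the maps are unitary, so the state that is measured lies within $\sqrt\eta+O(W^{-1/2}\log H)$ of
\[
\ket0\otimes\sum_{\hgt(r)\le M}a(r)v_r=\ket0\otimes\frac1{\sqrt Q}\sum_xR(t_x)\ket x .
\]
Project both vectors onto the basis states with $t_x\in E$. The projections have norms $\sqrt{\mathbb P(t\in E)}$ and $\sqrt{\nu(E)}$, which proves the estimate without the term $\varepsilon$.

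\smallskip\noindent\emph{The cost.} By (F3), steps (1), (3) and (5) can be carried out with total error $\varepsilon/3$ using $O(L\log(L/\varepsilon))$ one- and two-qubit gates. Step (4) is exact, by (F2). For step (2), multiply out the numerator and denominator of $r$, which have $O(L)$ bits. Compute $\log r$ to $O(L+\log(1/\varepsilon))$ bits, and from it $t_x\log r/2\pi$ modulo $1$ to within $\varepsilon/20$. Apply the phase with one gate for each of the $O(\log(1/\varepsilon))$ binary digits, and then undo the computation. By (F1) and (F2) this takes $L(\log(L/\varepsilon))^{O(1)}$ gates, and the error is less than $\varepsilon/3$. Passing to the fixed gate set with total error $\varepsilon/3$ multiplies the count by $(\log(L/\varepsilon))^{O(1)}$.
\end{proof}

\subsection{Defining the resonator}\label{resonator}

Now let $T$ be large. Implied constants may depend on $A$, the $h_k$ and the $w_k$. Put $\vartheta=1-1/A$ and $\|w\|^2=\sum_k|w_k|^2$. By \eqref{ball} we can fix a rational $\alpha$ with
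\[
\frac{\|w\|^2}{4\vartheta}<\alpha<\frac12 .
\]
Let $X$ be the integer with $2^X\le T<2^{X+1}$, and take
\[
H=2^X,\qquad M=2^{\lfloor\alpha X\rfloor},\qquad K=1,\qquad\cP=\{p:X<p\le X^A\}.
\]
Then $G\subset[T,2T]$, $X\asymp\ell$ and $L\ll\ell^A$. For $p\in\cP$ define
\begin{equation}\label{beta}
\beta_p=\frac{V\ell_2}{\vartheta\sqrt p\,\log p}\sum_{k=1}^Jw_kp^{ih_k}.
\end{equation}
Since $\beta_p\ll V/\sqrt p\ll\ell_2^{-1/2}$, we may put
\[
c_p=\sqrt{1-\tfrac12|\beta_p|^2}=1+O(1/\ell_2),\qquad R_p(z)=c_p+\tfrac12\overline{\beta_p}\,z+\tfrac12\beta_pz^{-1}.
\]
The coefficients of $R_p$ form a unit vector. The function $R_p$ is real on the unit circle, so $\mathbb EZ_p$ is the coefficient of $z^{-1}$ in $R_p^2$. That is,
\begin{equation}\label{bias}
\mathbb EZ_p=c_p\beta_p .
\end{equation}

For fixed real $h$, the prime number theorem gives
\[
\sum_{p\in\cP}\frac{p^{ih}}{p\log p}=\int_{\log X}^{A\log X}\frac{e^{ihu}}{u^2}\,du+O(\ell_2^{-2})=
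\begin{cases}\vartheta/\ell_2+O(\ell_2^{-2})&\text{if }h=0,\\ O(\ell_2^{-2})&\text{if }h\ne0,\end{cases}
\]
where we integrate by parts in the second case. As the $h_k$ are distinct and $V^2\ell_2=\ell$, we deduce that
\begin{equation}\label{gain}
\sum_{p\in\cP}\frac{\beta_p}{p^{1/2+ih_k}}=w_kV+O\Big(\frac V{\ell_2}\Big),\qquad\sum_{p\in\cP}\frac{|\beta_p|}{\sqrt p}\ll V,
\end{equation}
and
\begin{equation}\label{length}
\frac14\sum_{p\in\cP}|\beta_p|^2\log p=\Big(\frac{\|w\|^2}{4\vartheta}+O\Big(\frac1{\ell_2}\Big)\Big)\ell .
\end{equation}

Choose a reduced fraction $r=m/n$ at random with probability $|a(r)|^2$. Then $m$ is squarefree, and the events $p\mid m$ are independent with probabilities $|\beta_p|^2/4$. So $\log m$ is a sum of independent terms of size $O(\ell_2)$. Its mean is \eqref{length} and its variance is $O(\ell\ell_2)$. The same is true of $\log n$. Since $\log M=\alpha\ell+O(1)$ exceeds the mean by $\gg\ell$, Bernstein's inequality gives
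\begin{equation}\label{eta}
\eta\le\exp(-\kappa_0\ell/\ell_2)
\end{equation}
for some constant $\kappa_0>0$.

Put $Y=\exp(\ell^{3/4})$. As $\alpha<\frac12$, we have $(MY)^2\log H\le H$. Let $|f(p)|\le1$ for $p\le Y$. Apply Lemma \ref{mean}(a) to the primes outside $\cP$, and Lemma \ref{mean}(b) to $\sum_{p\in\cP}f(p)(p^{-it}-c_p\beta_p)$. The $Z_p$ are independent, with mean \eqref{bias} and variance at most $1$. Also $\eta|\cP|^2\ll1$ by \eqref{eta}. We obtain
\begin{equation}\label{variance}
\Big\|\sum_{p\le Y}f(p)p^{-it}-\sum_{p\in\cP}f(p)c_p\beta_p\Big\|_\nu^2\ll1+\sum_{p\le Y}|f(p)|^2 .
\end{equation}

\subsection{Avoiding the zeros}

Let $E_0$ be the set of $t\in G$ such that $|t+h_k-\gamma|<\ell^{-3}$ for some $k$ and some $\gamma$. We claim that
\begin{equation}\label{avoid}
\nu(E_0)\ll1/\ell .
\end{equation}
Split $G$ into $H$ blocks $I$ of $H$ consecutive points. Each block lies in an interval of length $1$. Such an interval at height $\asymp T$ contains $O(\ell)$ ordinates, so $|E_0\cap I|\ll H\ell^{-2}$. Moreover,
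\[
\max_{t\in I}|R(t)|^2\le\frac1H\sum_{t\in I}|R(t)|^2+\sum_{t\in I}\big|R(t+\tfrac1H)-R(t)\big|\Big(\big|R(t+\tfrac1H)\big|+|R(t)|\Big).
\]
The coefficients of $R(t+\frac1H)-R(t)$ are $a(r)(r^{-i/H}-1)\ll|a(r)|\ell/H$. Summing over the blocks, and using the Cauchy--Schwarz inequality and \eqref{gram}, we find $\sum_I\max_I|R|^2\ll Q\ell/H$. Hence $\nu(E_0)\ll Q^{-1}\cdot H\ell^{-2}\cdot Q\ell/H$, which is \eqref{avoid}.

\subsection{Conclusion}

Fix $k$. Put $\Delta=\ell^{-2/3}$ and $s=\frac12+\Delta+i(t+h_k)$, where $t\in G$. On the disc of radius $\Delta/2$ about $s$, the error term of Lemma \ref{short} is holomorphic and is $O(\ell^{5/2}\exp(-\frac12\ell^{1/12}))$. By Cauchy's estimate its derivative at $s$ is $O(1)$. Bounding the higher prime powers trivially, we get
\[
\log\zeta(s)=\sum_{p\le Y}\frac1{p^s}+O(\ell_2),\qquad-\frac{\zeta'}\zeta(s)=\sum_{p\le Y}\frac{\log p}{p^s}+O(\ell^{3/4}).
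\]
We apply \eqref{variance} to both sums. For $p\in\cP$ we have $c_pp^{-\Delta}=1+O(1/\ell_2)$. So, by \eqref{gain}, the first sum is centred at $w_kV+O(V/\ell_2)$, with mean square deviation $O(\ell_2)$. The second is centred at a number of size $O(V\ell_2)$, with mean square deviation $O(\ell^{3/2})$. Apply Chebyshev's inequality with the thresholds $\ell^{1/3}$ and $\ell$ respectively. Outside a set $E_k$ with $\nu(E_k)\ll\ell^{-1/2}$, we obtain
\[
\log\zeta(s)=w_kV+O(V/\ell_2),\qquad\frac{\zeta'}\zeta(s)\ll\ell .
\]
If also $t\notin E_0$, then Lemma \ref{toline} with $\delta=\ell^{-3}$ gives
\[
\log\zeta\big(\tfrac12+i(t+h_k)\big)=\log\zeta(s)+O(\ell^{1/3}\ell_2)=w_kV+O(V/\ell_2).
\]

Now run the algorithm of Proposition \ref{sampling} with $\varepsilon=1/X$. It uses $\ell^A\ell_2^{O(1)}$ gates. By \eqref{eta} and $\alpha<\frac12$, its output satisfies
\begin{equation}\label{transfer}
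\mathbb P(t\in E)\ll\nu(E)+\ell^{-2}\qquad(E\subset G).
\end{equation}
Taking $E=E_0\cup E_1\cup\dots\cup E_J$ proves Theorem \ref{general}.\qed

\section{Proofs of Theorem \ref{kronecker} and Corollary \ref{oneline}}

Replace $H$ by the largest power of $2$ not exceeding it. Let $C_0\ge3$ be a large absolute constant, and let $k$ be an integer with $C_0\log d\le k\le2C_0\log d$. Take
\[
\cP=\{p_1,\dots,p_d\},\qquad N=2\omega,\qquad K=kN,\qquad M=\prod_{p\in\cP}p^K .
\]
Then $\eta=0$, and $\log M\ll C_0\omega d\log^2d$ by Chebyshev's estimates. If $C$ is large in terms of $C_0$, then $H\ge M^{10}$, and so $L\le2\log(T+H)$. With $D(z)=1+z+\dots+z^{N-1}$, define
\[
R_{p_i}(z)=\frac{D(e(\theta_i)z)^k}{\|D^k\|_2},
\]
where the norm is that of $L^2$ of the circle.

The polynomial $D^k$ has at most $kN$ coefficients, and their sum is $N^k$. Hence $\|D^k\|_2^2\ge N^{2k-1}/k$. On the other hand,
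\[
\|(z-1)^{k-1}D^k\|_2^2=\|(z^N-1)^{k-1}D\|_2^2\le4^{k-1}N .
\]
Lemma \ref{mean}(b), with $Y=M$, now gives
\[
\big\|(e(\theta_i)p_i^{-it}-1)^{k-1}\big\|_\nu^2\ll k(2/N)^{2k-2}.
\]
If the $i$th inequality in \eqref{kron} fails, then $|e(\theta_i)p_i^{-it}-1|\ge4/\omega=8/N$. By Markov's inequality, the set $E$ on which \eqref{kron} fails therefore satisfies
\begin{equation}\label{kronfail}
\nu(E)\ll dk\,16^{-k}\le d\,8^{-k}\le d^{1-2C_0}.
\end{equation}
Apply Proposition \ref{sampling} with $\varepsilon=1/\log H$. Choosing first $C_0$ and then $C$ large enough, we get $\mathbb P(t\in E)\le\frac1{10}$. This proves Theorem \ref{kronecker}.

For Corollary \ref{oneline}, use the same construction with $T/2<H\le T$, all $\theta_i=0$, and integers $\omega\asymp\ell_2$ and $d\asymp\ell/\ell_2^4$. Then $\omega d\log^2d=o(\ell)$ and $M=T^{o(1)}$. Lemma \ref{short}, with $\sigma=1$ and $Y=\ell^4$, gives
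\[
\log\zeta(1+it)=-\sum_{p\le p_d}\log\Big(1-\frac1{p^{1+it}}\Big)+\sum_{p_d<p\le Y}\frac1{p^{1+it}}+o(1).
\]
By Lemma \ref{mean}(a), the second sum has mean square $O(1/d)$ with respect to $\nu$. Outside the set $E$ of \eqref{kronfail}, the first term equals
\[
-\sum_{p\le p_d}\log\Big(1-\frac1p\Big)+O\Big(\frac{\log\log p_d}\omega\Big)=\gamma_0+\log\ell_2+o(1),
\]
by Mertens' theorem and $\log p_d\sim\ell_2$. Proposition \ref{sampling} completes the proof.\qed

\section{Proofs of Theorems \ref{main} and \ref{certificate}}

Choose rationals $c<c_1<c_2<\sqrt2$ and $A>1$ with $c_2^2<2(1-1/A)$. Apply Theorem \ref{general} with $J=1$ and $h_1=0$. The choice $w_1=\pm ic_2$ gives Theorem \ref{main} for $S(t)$, and $w_1=\pm c_2$ gives it for $\log|\zeta(\frac12+it)|$.

For Theorem \ref{certificate}, keep $w_1=\pm ic_2$ and the notation of Section \ref{resonator}. Fix an integer $B>A$ with $c_2(1-A/B)>c_1$, and put $\lambda=B\log X$. The test computes the number
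\[
\pm\operatorname{Im}D_\lambda(t)-c_1V
\]
to within $1$, and passes $t$ if the result is non-negative. The sum $D_\lambda$ has at most $X^B\ll\ell^B$ terms, so the test takes polynomial time.

If $t$ passes, then Lemma \ref{convolution} gives $\pm\pi\int_{-\ell}^\ell S(t+u)K_\lambda(u)\,du\ge c_1V-O(1)>cV$. The kernel is non-negative and has total mass $1$, so (i) follows.

The higher prime powers contribute $O(\ell_2)$ to $D_\lambda(t)$. By \eqref{variance}, Chebyshev's inequality and \eqref{transfer}, the output of the algorithm satisfies
\[
D_\lambda(t)=\sum_{p\in\cP}\Big(1-\frac{\log p}\lambda\Big)\frac{\mathbb EZ_p}{\sqrt p}+O(\ell^{1/3})
\]
with probability $1-O(\ell^{-1/2})$. By \eqref{beta} and \eqref{bias}, every $\mathbb EZ_p$ is a positive multiple of $\pm i$. Also $\log p/\lambda\le A/B$ for $p\in\cP$. So \eqref{gain} gives $\pm\operatorname{Im}D_\lambda(t)\ge(c_2(1-A/B)+o(1))V$, which proves (ii).

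Finally, the primes $p\le\sqrt X$ contribute $O(\ell^{1/4})$ to $D_\lambda(t)$. Every $t$ that passes therefore satisfies
\begin{equation}\label{rare}
\Big|\sum_{\sqrt X<p\le X^B}\Big(1-\frac{\log p}\lambda\Big)\frac1{p^{1/2+it}}\Big|\ge cV .
\end{equation}
The sum of $1/p$ over this range is at most $B_1=\log(2B)+1$. Put $\kappa=\min\{1/(2B),c^2/(eB_1)\}$ and $k=\lfloor\kappa V^2\rfloor$. Then $X^{Bk}\le T^{1/2+o(1)}$. By Lemma \ref{moments}, the set of $t\in[T,2T]$ satisfying \eqref{rare} has measure
\[
\ll T\Big(\frac{kB_1}{c^2V^2}\Big)^k\le Te^{-k}\ll T\exp(-\kappa\ell/\ell_2).
\]
This proves (iii).\qed

\section{Proof of Corollary \ref{unit}}

Choose rationals $c<c_1<2$ and $A>1$ with $c_1^2/2<2(1-1/A)$. Apply Theorem \ref{general} with
\[
J=2,\qquad(h_1,h_2)=(0,1),\qquad(w_1,w_2)=\pm\big(-\tfrac12ic_1,\tfrac12ic_1\big).
\]
With probability $1-O(\ell^{-1/2})$, neither $t$ nor $t+1$ is an ordinate and $\pm\pi(S(t+1)-S(t))=(c_1+o(1))V$. By \eqref{rvm},
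\[
N(t+1)-N(t)=\frac{\log t}{2\pi}+S(t+1)-S(t)+O(1),
\]
and the corollary follows.\qed

\end{document}
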